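# The double category of Grothendieck toposes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize the 2-category of Grothendieck toposes, up to biequivalence, by six conditions concerning collages of the terminal object. None of the conditions mentions sheaves, sites, or Giraud's axioms. From this we obtain a characterization of the double category of toposes, geometric morphisms, and accessible left exact functors. A variant of the conditions characterizes the toposes with enough points.

## 1. Introduction

Wood's axioms for formal category theory [Woo82, Woo85] have two classical models. One consists of categories, functors, and profunctors. The other consists of toposes, geometric morphisms, and left exact functors. The first model and its enriched versions have been characterized several times, most recently by Kawase [Kaw25]. To our knowledge, no characterization is known for the second model, or even for its underlying 2-category. We give both here, for Grothendieck toposes.

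Kawase recognizes double categories of profunctors by two properties. They have *versatile* collages, whose universal property covers loose arrows on both sides as well as tight arrows, and all their objects are collages of atomic objects. This approach is not available for toposes: their infinite coproducts are not versatile (Remark 2.6), and a non-trivial topos need not have any points.

We keep the collages but use only their tight universal property. In a 2-category with a terminal object $1$, let $\langle C\rangle$ denote the tensor of $1$ by a small category $C$. Our main theorem (Theorem 4.7) says that the 2-category of Grothendieck toposes is determined by the following properties:

- It has finite limits and all the collages $\langle C\rangle$.
- The construction $C\mapsto\langle C\rangle$ preserves comma objects.
- Its hom-categories have filtered colimits, and composition preserves them.
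- Every point of $\langle C\rangle$ is a filtered colimit of coprojections.
- Collages of finitely cocomplete categories are injective, and every object embeds in one of them.
- In a non-empty object, any family of dense open subobjects has a non-empty common part.

Two further conditions on loose arrows determine the double category (Theorem 4.8).

The topos corresponding to an object $X$ is the category of arrows from $X$ to the collage of the category of finite sets. The first three properties alone force this hom-category to satisfy Giraud's exactness axioms (Theorem 3.10). The last property, a Baire theorem with no restriction on cardinality, accounts for the toposes without points. We also classify the models obtained by omitting it and strengthening injectivity to Kan injectivity (Theorem 4.9).

**Remark 1.1.** Our conditions are infinitary and describe toposes over $\mathbf{Set}$. We do not give a first-order theory or treat arbitrary base toposes. Unlike the characterization in [Kaw25], ours is up to biequivalence.

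**Related work.** Bicategories of enriched profunctors were characterized by Street [Str81] and by Carboni, Kasangian, and Walters [CKW87]. Garner and Shulman [GS16] described them as free cocompletions. Rosebrugh and Wood [RW84, RW88] recovered proarrows, including left exact functors, from cofibrations, and Niefield [Nie12] studied Artin gluing in double categories. Our passage from the 2-category to the double category follows their ideas.

The idea of taking an injective classifying object as the basis of a theory of spaces goes back to Scott [Sco72], and to Johnstone [Joh81] for toposes. Kan injectivity of toposes is studied in [DL22b]. Taylor [Tay00] and Townsend [Tow15] develop locale theory from axioms on a Sierpiński object, but their axioms admit other models. Our diagram theorem (Theorem 3.8) is an infinitary, two-dimensional form of Phoa's principle [Hyl91], which here is proved rather than assumed. The hom-category that we use is analogous to the Scott topos of an accessible category [Hen19, DL22a]. The Baire condition is a form of Isbell's density theorem [Isb72], and we use it through a forcing argument in the style of Barr [Bar74].

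**Outline.** Section 2 recalls toposes and equipments. In Section 3 we state the conditions, verify them for toposes, and develop the consequences of the first three. Section 4 contains the characterization theorems.

**Notation and terminology.** "Topos" means Grothendieck topos. The hom-categories of a 2-category are assumed to be locally small. Limits and colimits in a 2-category are bilimits and bicolimits. Diagrams are small.

We write $\mathbf{Fin}$ for a small skeleton of the category of finite sets, $\mathbf 2$ for the poset $0<1$, and $I\cdot A$ for the copower of an object $A$ by a set $I$. For a small category $C$, we write $C^f$ for a small category, containing the representables, that is equivalent to the full subcategory of finitely presentable objects in $[C,\mathbf{Set}]$. It is the free finite cocompletion of $C^{\mathrm{op}}$.

## 2. Preliminaries

### 2.1. Toposes

We identify a geometric morphism $f$ with its inverse image functor $f^*$. A 2-cell $f\Rightarrow g$ is a natural transformation $f^*\to g^*$. This defines the 2-category $\mathcal{T}\!\mathit{opos}$. We use the following standard results [SGA4, Joh02].

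**Fact 2.1.**

1. *(Giraud.)* Consider a locally small category with finite limits, small colimits, and a small generating set. It is a topos if colimits are universal, coproducts are disjoint, and equivalence relations are effective.
2. *(Diaconescu.)* Geometric morphisms $x\colon E\to[C,\mathbf{Set}]$ correspond to flat functors $C^{\mathrm{op}}\to E$, by $c\mapsto x^*C(c,-)$. If $C$ has finite colimits, flat means left exact. In particular, geometric morphisms $x\colon E\to[C^f,\mathbf{Set}]$ correspond to diagrams $C\to E$, by $c\mapsto x^*\mathrm{ev}_c$, where $\mathrm{ev}_c(A)=A(c)$.
3. For a set $W$ of morphisms in a topos $E$, there is an inclusion $E_W\to E$ through which a geometric morphism factors exactly when its inverse image inverts $W$. Every inclusion arises in this way. Every topos has an inclusion into $[D,\mathbf{Set}]$ for some small finitely cocomplete $D$.
4. $\mathcal{T}\!\mathit{opos}$ has finite limits. Every geometric morphism is a surjection followed by an inclusion. The subtoposes of a topos form a small complete lattice.
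5. *(Joyal–Tierney [JT84, Chapter VIII]; see also [Moe88].)* Every topos is a colimit in $\mathcal{T}\!\mathit{opos}$ of a diagram of localic toposes, namely the truncated nerve of a localic groupoid.

### 2.2. Equipments

An *equipment* $\mathbb L$ is a pseudo double category with restrictions [Shu08]. In the language of [Kaw25], it is an augmented virtual double category with loose composites and restrictions. We write $\mathcal T\mathbb L$ for its tight 2-category and $p\odot p'$ for the composite of loose arrows $p\colon X\nrightarrow Y$ and $p'\colon Y\nrightarrow Y'$.

For tight arrows $f\colon X\to V$ and $g\colon Y\to V$, let $\mathrm{Cell}(p;f,g)$ be the set of cells from $p$ to the loose unit on $V$ with sides $f$ and $g$. These correspond to globular cells from $p$ to the restriction
$$V(f,g)\cong V(f,1)\odot V(1,g).$$
The loose arrows isomorphic to some $V(f,1)$ are the *companions*.

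**Definition 2.2.** Two equipments are *equivalent* if there is a biequivalence of their loose bicategories that preserves and reflects companions.

This is equivalence of proarrow equipments in Wood's sense. The tight 2-category is recovered, up to biequivalence, from the companions, and the following notions are invariant under it.

**Definition 2.3.** Let $p\colon X\nrightarrow Y$ be a loose arrow.

1. The category $\mathbf{Cone}(p,V)$ has as objects the triples $(f,g,\alpha)$ with $\alpha\in\mathrm{Cell}(p;f,g)$. A morphism to $(f',g',\alpha')$ is a pair of 2-cells $f\Rightarrow f'$, $g\Rightarrow g'$ under which $\alpha$ and $\alpha'$ have the same image in $\mathrm{Cell}(p;f,g')$.
2. A *cograph* of $p$ is an object $(i,j,\xi)\in\mathbf{Cone}(p,Z)$ that induces equivalences $\mathcal T\mathbb L(Z,V)\simeq\mathbf{Cone}(p,V)$ for all $V$. It is *strong* if $p\to Z(i,j)$ is invertible.
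3. The *$p$-weighted limit* of $b\colon Y\to V$ is a tight arrow $\{p,b\}\colon X\to V$ with a cell in $\mathrm{Cell}(p;\{p,b\},b)$, pasting with which gives bijections
$$\mathrm{Cell}(q;a,\{p,b\})\cong\mathrm{Cell}(q\odot p;a,b)$$
for all $q$ and $a$. An object $V$ is *complete* if all such limits exist.

**Definition 2.4.** The equipment $\mathbb{T}\mathrm{opos}$ has toposes as objects and geometric morphisms as tight arrows. A loose arrow $E\nrightarrow F$ is an accessible left exact functor $p\colon F\to E$, and $\odot$ is composition of functors. A cell from $p$ to $q$ with sides $f$ and $g$ is a natural transformation $f^*q\to pg^*$.

The restriction $q(f,g)$ is $f^*qg_*$. Thus the companions are the inverse image functors, and the tight 2-category is $\mathcal{T}\!\mathit{opos}$.

**Proposition 2.5.** In $\mathbb{T}\mathrm{opos}$, every loose arrow has a strong cograph, and $[\mathbf{Fin},\mathbf{Set}]$ is complete.

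*Proof.* For $p\colon E\nrightarrow F$, let $\mathrm{Gl}(p)$ be the category of triples $(A\in E,\ B\in F,\ A\to pB)$. It is a topos because $p$ is accessible and left exact [SGA4, IV.9.5]. Its colimits and finite limits are computed componentwise. Hence it is a cograph, with the projections as $i^*$ and $j^*$. Since $j_*B=(pB,B,\mathrm{id})$, it is strong.

Let $a\colon E\to[\mathbf{Fin},\mathbf{Set}]$ and $b\colon F\to[\mathbf{Fin},\mathbf{Set}]$ classify objects $A$ and $B$. As $a^*$ is cocontinuous, a transformation $a^*\to pb^*$ is the same as a transformation between the restrictions to representables. These restrictions are $n\mapsto A^n$ and $n\mapsto(pB)^n$. Hence $\mathrm{Cell}(p;a,b)\cong E(A,pB)$, and it follows that $pB$ is the weighted limit. ∎

**Remark 2.6.** The coproduct $\mathbf{Set}^{\mathbb N}$ of countably many copies of $\mathbf{Set}$ is not versatile. The functor $p(A)=\operatorname{colim}_m\prod_{n\ge m}A_n$ is accessible, left exact, and not terminal. Yet its composite with the direct image of every coprojection is terminal. So restriction to the summands does not reflect invertibility of cells between loose arrows.

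## 3. Collages in 2-categories

### 3.1. Collages and the six conditions

Let $\mathcal K$ be a 2-category with a terminal object $1$.

**Definition 3.1.** A *collage* of a small category $C$ is an object $\langle C\rangle$ with a functor $\iota\colon C\to\mathcal K(1,\langle C\rangle)$ that induces equivalences
$$\mathcal K(\langle C\rangle,X)\simeq[C,\mathcal K(1,X)]\qquad(X\in\mathcal K).$$
The arrows $\iota(c)$ are its *coprojections*.

When all collages exist, they form a pseudofunctor $\mathbf{Cat}\to\mathcal K$ with $\iota$ pseudonatural, and the collage of the terminal category is terminal. A 2-cell between arrows out of $\langle C\rangle$ is invertible as soon as it is invertible at every coprojection.

**Definition 3.2.**

1. An *embedding* is an inverter of a 2-cell.
2. An object $Z$ is *injective* if $\mathcal K(i,Z)$ is essentially surjective for every embedding $i$.
3. An object is *non-empty* if it is not initial.
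4. An *open subobject* of $X$ is a pullback of $\iota(1)\colon1\to\langle\mathbf 2\rangle$ along an arrow $X\to\langle\mathbf 2\rangle$. It is *dense* if its pullback with every non-empty open subobject of $X$ is non-empty.

**Definition 3.3.** We consider the following conditions on $\mathcal K$.

- **(L)** $\mathcal K$ has finite limits and collages of all small categories.
- **(E)** The pseudofunctor $C\mapsto\langle C\rangle$ preserves comma objects.
- **(F)** The hom-categories have filtered colimits, preserved by composition in each variable.
- **(A)** Every object of $\mathcal K(1,\langle C\rangle)$ is the colimit of a filtered diagram whose objects are coprojections.
- **(I)** The collages of small finitely cocomplete categories are injective, and every object has an embedding into one of them.
- **(B)** If $X$ is non-empty, then for every small family of dense open subobjects of $X$, some arrow from a non-empty object to $X$ factors through all of them.

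### 3.2. The case of toposes

A left exact cocontinuous functor $E\to[C,\mathbf{Set}]$ is a $C$-indexed diagram of points of $E$. So in $\mathcal{T}\!\mathit{opos}$ we have $\langle C\rangle=[C,\mathbf{Set}]$. The next lemma is the internal form of the familiar compatibility of Ind-completions with comma categories.

**Lemma 3.4.** $\mathcal{T}\!\mathit{opos}$ satisfies (E).

*Proof.* Let $t\colon A\to C$ and $u\colon B\to C$ be functors. Let $M=t\downarrow u$, with projections $\pi,\rho$ and universal transformation $\lambda\colon t\pi\to u\rho$. We argue in the internal logic of a topos $E$.

For $P\colon A^{\mathrm{op}}\to E$, let $\mathrm{el}\,P$ be its category of elements, oriented so that it projects to $A$. Then $P$ is flat exactly when $\mathrm{el}\,P$ is filtered. Composition with $\langle t\rangle$ sends a flat $P$ to
$$t_!P(c)=\operatorname{colim}_{(a,p)\in\mathrm{el}\,P}C(c,ta),$$
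whose elements we write as $[h,p]$. We must show that $\Phi R=(\pi_!R,\rho_!R,\lambda_!)$ is an equivalence from flat functors on $M^{\mathrm{op}}$ to triples $(P,Q,\alpha\colon t_!P\to u_!Q)$ with $P$ and $Q$ flat. Put
$$\Psi(P,Q,\alpha)(a,b,h)=\{(p,q)\in P(a)\times Q(b)\mid\alpha[1,p]=[h,q]\}.$$
For $m=(a,b,h)$ we have
$$M(m,-)=A(a,\pi-)\times_{C(ta,u\rho-)}B(b,\rho-).$$
Inverse images preserve this pullback, so $R\cong\Psi\Phi R$ for flat $R$.

Now let $R=\Psi(P,Q,\alpha)$, and write objects of $\mathrm{el}\,R$ as $(p,q,h)$. We claim the following.

(†) Let $r_\nu=(p_\nu,q_\nu,h_\nu)$ be finitely many objects of $\mathrm{el}\,R$, possibly none. Let $p\in\mathrm{el}\,P$ and $q'\in\mathrm{el}\,Q$ be objects, with morphisms $k_\nu\colon p_\nu\to p$ and $l_\nu\colon q_\nu\to q'$. Then there are an object $r=(p,q,h)$ and a morphism $l\colon q'\to q$ such that each $(k_\nu,ll_\nu)$ is a morphism $r_\nu\to r$.

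Since $\mathrm{el}\,Q$ is filtered, we can write $\alpha[1,p]=[h,q]$ with a morphism $l\colon q'\to q$. Then
$$[h\circ tk_\nu,q]=\alpha[1,p_\nu]=[u(ll_\nu)\circ h_\nu,q].$$
After moving $q$ along one more morphism of $\mathrm{el}\,Q$, we have $h\circ tk_\nu=u(ll_\nu)\circ h_\nu$ for all $\nu$. This proves (†).

By (†), cocones on finite diagrams in $\mathrm{el}\,R$ can be obtained from cocones in $\mathrm{el}\,P$ and $\mathrm{el}\,Q$. So $R$ is flat. Also by (†), each of the projections from $\mathrm{el}\,R$ to $\mathrm{el}\,P$ and $\mathrm{el}\,Q$ has two properties:

- every object of the codomain maps to the image of some $r$;
- any parallel pair into the image of $r$ is coequalized by the image of a morphism out of $r$.

Hence both projections are final, so $\pi_!R\cong P$ and $\rho_!R\cong Q$. These isomorphisms carry $\lambda_!$ to $\alpha$, because $\lambda_![1,r]=[h,r]$. Thus $\Phi\Psi\cong\mathrm{id}$. ∎

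**Proposition 3.5.** $\mathcal{T}\!\mathit{opos}$ satisfies all six conditions, and its embeddings are the inclusions.

*Proof.* We have seen (L) and (E). Condition (F) holds because pointwise filtered colimits of inverse image functors are inverse image functors. Condition (A) says that a flat $\mathbf{Set}$-valued functor is a filtered colimit of representables.

The inverter of a 2-cell between arrows out of $E$ is $E_W$, where $W$ consists of its components at a generating set. Conversely, $E_W$ is the inverter of the 2-cell into $[W^f,\mathbf{Set}]$ classifying the family $W$, where $W$ is regarded as a discrete category. So embeddings are inclusions, and conversely. A left exact functor $P\colon D^{\mathrm{op}}\to E'$ extends along an inclusion $m\colon E'\to E$ as $m_*P$. Together with Fact 2.1(3), this gives (I).

Finally, the open subobjects are the open subtoposes. The subtopos of double negation sheaves of a non-degenerate topos is non-degenerate and lies in every dense open subtopos. This gives (B). ∎

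### 3.3. Colimits of arrows into collages

For the rest of Section 3, we assume only (L), (E), and (F).

**Lemma 3.6.** Let $D$ be a small category and $X\in\mathcal K$.

1. If $J$ is the empty category, the generic span, or the generic cospan, the canonical functor $\mathcal K(X,\langle D^J\rangle)\to\mathcal K(X,\langle D\rangle)^J$ is an equivalence.
2. If $D$ has finite colimits, then $\mathcal K(X,\langle D\rangle)$ has small colimits. Precomposition preserves them, and $\iota$ preserves finite colimits.
3. If $D$ has finite limits, then so does $\mathcal K(X,\langle D\rangle)$. They commute with filtered colimits and are preserved by precomposition and by $\iota$.

*Proof.* (1) The pseudofunctor $\mathcal K(X,\langle-\rangle)$ preserves the terminal object and comma objects. The arrow category $D^{\mathbf 2}$ is $\mathrm{id}_D\downarrow\mathrm{id}_D$. The categories of spans and of cospans are $\mathrm{dom}\downarrow\mathrm{id}_D$ and $\mathrm{id}_D\downarrow\mathrm{cod}$, where $\mathrm{dom},\mathrm{cod}\colon D^{\mathbf 2}\to D$. So all these powers are preserved.

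(2) Let $J$ be empty or the generic span. Apply $\mathcal K(X,\langle-\rangle)$ to the adjunction $\operatorname{colim}\dashv\mathrm{const}$ between $D^J$ and $D$. By (1), we obtain a left adjoint to the constant diagram functor of $\mathcal K(X,\langle D\rangle)$. Precomposition and $\iota$ are pseudonatural in $D$, so they commute with these adjunctions. This gives finite colimits and their preservation. Condition (F) supplies filtered colimits, and hence all small colimits.

(3) The dual argument gives finite limits and their preservation. Under (1), the limit functor is postcomposition with $\langle\lim\rangle$, which preserves filtered colimits by (F). ∎

**Lemma 3.7.** Let $D$ and $D'$ be small finitely cocomplete categories, and let $h\colon\langle D\rangle\to\langle D'\rangle$ be an arrow. If $h\iota\colon D\to\mathcal K(1,\langle D'\rangle)$ preserves finite colimits, then $\mathcal K(X,h)$ preserves small colimits for every $X$.

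*Proof.* Filtered colimits are preserved by (F). Let $J$ be empty or the generic span. Let $e\colon J\to\mathcal K(\langle D^J\rangle,\langle D\rangle)$ be the diagram of evaluations, and consider the comparison
$$\theta\colon\operatorname{colim}(he)\to h\operatorname{colim}e.$$
For $x\colon X\to\langle D^J\rangle$, the 2-cell $\theta x$ is the comparison for the diagram $ex$, since precomposition preserves colimits.

If $x=\iota(d)$ with $d\in D^J$, then $ex\cong\iota\circ d$. In this case $\theta x$ is invertible, because both $\iota$ and $h\iota$ preserve the colimit of $d$. Hence $\theta$ is invertible. By Lemma 3.6(1), every $J$-diagram in $\mathcal K(X,\langle D\rangle)$ is isomorphic to some $ex$. ∎

### 3.4. Sheaves on an object

Put
$$O=\langle\mathbf{Fin}\rangle,\qquad\mathrm{Sh}(X)=\mathcal K(X,O).$$
By Lemma 3.6, $\mathrm{Sh}(X)$ has finite limits and small colimits. For $f\colon Y\to X$, the precomposition functor $f^*\colon\mathrm{Sh}(X)\to\mathrm{Sh}(Y)$ preserves them. We write $\top$ and $0$ for the terminal and initial objects.

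Define $\Delta\colon\mathbf{Set}\to\mathrm{Sh}(1)$ by $\Delta I=I\cdot\top$. It is cocontinuous, and its restriction to $\mathbf{Fin}$ is isomorphic to $\iota$. It is also left exact. Indeed, $\iota$ is left exact, every cospan of sets is a filtered colimit of cospans of finite sets, and filtered colimits commute with finite limits in $\mathrm{Sh}(1)$.

**Theorem 3.8 (Diagram theorem).** Let $C$ be a small category. Let $s\colon C\to\mathrm{Sh}\langle C^f\rangle$ be the diagram determined by $s_c\iota(A)\cong\Delta(Ac)$. Then, for every $X$, the functor
$$S\colon\mathcal K(X,\langle C^f\rangle)\to[C,\mathrm{Sh}(X)],\qquad x\mapsto(s_cx)_{c},$$
is an equivalence.

*Proof.* The universal property of $O$ gives a functor $y\colon C^{\mathrm{op}}\to\mathcal K(O,\langle C^f\rangle)$ with
$$y_c\iota(n)\cong n\cdot\iota(C(c,-)),$$
naturally in $c$ and $n\in\mathbf{Fin}$. By Lemma 3.7, postcomposition with each $s_c$ and each $y_c$ is cocontinuous. For $F\colon C\to\mathrm{Sh}(X)$, define
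$$TF=\int^{c}y_c\circ F(c)\quad\text{in }\mathcal K(X,\langle C^f\rangle).$$

We first show that $ST\cong\mathrm{id}$. Naturally in $c$, $c'$, and $n$, we have
$$s_{c'}y_c\iota(n)\cong n\cdot\Delta C(c,c')\cong C(c,c')\cdot\iota(n).$$
So $s_{c'}y_c\cong C(c,c')\cdot\mathrm{id}_O$ in $\mathcal K(O,O)$, naturally in $c$ and $c'$. Therefore
$$s_{c'}TF\cong\int^c s_{c'}y_cF(c)\cong\int^cC(c,c')\cdot F(c)\cong F(c').$$

Next, $TSx\cong(\int^cy_cs_c)\,x$, so it remains to show that $\int^cy_cs_c$ is isomorphic to the identity of $\langle C^f\rangle$. Its value at a coprojection $\iota(A)$ is
$$\int^cy_c\Delta(Ac)\cong\int^cA(c)\cdot\iota(C(c,-)).$$
This has a canonical morphism to $\iota(A)$, natural in $A$. The morphism is invertible for representable $A$. Both sides preserve finite colimits in $A$, so it is invertible for all $A\in C^f$. The universal property of $\langle C^f\rangle$ finishes the proof. ∎

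**Corollary 3.9.** Every diagram in $\mathrm{Sh}(X)$ is isomorphic to the image of a diagram in a presheaf topos under a functor that preserves finite limits and small colimits.

*Proof.* A diagram of shape $C$ is isomorphic to $Sx$ for some $x$. It is therefore the image of $(\mathrm{ev}_c)_c$ under
$$[C^f,\mathbf{Set}]\xrightarrow{\Delta\circ-}[C^f,\mathrm{Sh}(1)]\simeq\mathrm{Sh}\langle C^f\rangle\xrightarrow{x^*}\mathrm{Sh}(X).\qquad∎$$

**Theorem 3.10 (Exactness theorem).** In $\mathrm{Sh}(X)$, colimits are universal, coproducts are disjoint, and equivalence relations are effective.

*Proof.* Given a cocone $(F_j\to Z)_j$ and a morphism $Y\to Z$, apply Corollary 3.9 to the whole diagram. The comparison
$$\operatorname{colim}(F_j\times_ZY)\to(\operatorname{colim}F_j)\times_ZY$$
is then the image of the corresponding comparison in a topos, so it is invertible. Disjointness of coproducts follows in the same way.

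For a parallel pair $R\rightrightarrows A$, let $N\rightrightarrows A$ be the kernel pair of its coequalizer. For a finite word $w$ in the symbols $+$ and $-$, let $R_w$ be the iterated pullback describing zigzags in $R$ of shape $w$. For the empty word, $R_w=A$. In a topos, the morphism $\coprod_wR_w\to N$ is the coequalizer of its kernel pair. By Corollary 3.9, the same holds in $\mathrm{Sh}(X)$.

If $R$ is an equivalence relation, this regular epimorphism factors through the monomorphism $R\to N$. Hence $R\cong N$. ∎

## 4. Axiomatization of the double category of toposes

In Sections 4.1 and 4.2, $\mathcal K$ satisfies (L), (E), (F), (A), and (I).

### 4.1. The formal construction of toposes

**Lemma 4.1.** The functor $\Delta\colon\mathbf{Set}\to\mathrm{Sh}(1)$ is an equivalence. Consequently, $\mathrm{Sh}\langle C\rangle\simeq[C,\mathbf{Set}]$.

*Proof.* The comma category of the objects $1$ and $0$ of $\mathbf{Fin}$ is empty. By (E), a morphism $\top\to0$ in $\mathrm{Sh}(1)$ would give an arrow $1\to\langle\varnothing\rangle$. This is impossible by (A), so $\top\not\cong0$.

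By (A), every object of $\mathrm{Sh}(1)$ is a colimit of objects $\Delta n$. So an object either receives a morphism from $\top$ or is initial. In particular, the only subterminal objects are $0$ and $\top$.

By Theorem 3.10, a morphism $\top\to\Delta I$ decomposes $\top$ as an $I$-indexed disjoint coproduct of subterminal objects. Exactly one of them is $\top$. Thus $\mathrm{Hom}(\top,\Delta I)\cong I$, and $\Delta$ is fully faithful. Since it is also cocontinuous, (A) shows that it is essentially surjective. ∎

**Proposition 4.2.** Each $\mathrm{Sh}(X)$ is a topos, so we obtain a 2-functor $\mathrm{Sh}\colon\mathcal K\to\mathcal{T}\!\mathit{opos}$. If $D$ is small and finitely cocomplete, then
$$\mathcal K(X,\langle D\rangle)\to\mathcal{T}\!\mathit{opos}(\mathrm{Sh}(X),[D,\mathbf{Set}])$$
is an equivalence for every $X$.

*Proof.* By (I), there is an embedding $i\colon X\to\langle D\rangle$ for some $D$, and the cocontinuous functor $i^*\colon[D,\mathbf{Set}]\to\mathrm{Sh}(X)$ is essentially surjective. So the images of the representables generate $\mathrm{Sh}(X)$. Theorem 3.10 and Giraud's theorem show that it is a topos.

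For $D=C^f$, both sides of the displayed functor are compatibly equivalent to $[C,\mathrm{Sh}(X)]$, by Theorem 3.8 and Fact 2.1(2). A general finitely cocomplete $D$ is a retract, up to isomorphism, of its free finite cocompletion $(D^{\mathrm{op}})^f$. The claim follows because a retract of an equivalence is an equivalence. ∎

**Theorem 4.3.** The 2-functor $\mathrm{Sh}$ has a right biadjoint $R$, with counit $\varepsilon_E\colon\mathrm{Sh}(RE)\to E$, and the following hold.

1. For each topos $E$, there are an inclusion $m\colon E\to[D,\mathbf{Set}]$ and an embedding $i\colon RE\to\langle D\rangle$ with $m\varepsilon_E\cong\mathrm{Sh}(i)$.
2. The functor $\varepsilon_E^*$ is essentially surjective.
3. Every object of $\mathcal K$ is equivalent to some $RE$.

*Proof.* Write $E=[D,\mathbf{Set}]_W$ with $D$ finitely cocomplete, and let $m$ be the inclusion. Apply Theorem 3.8 to the discrete category $W$. The family $W$ then corresponds to a 2-cell between arrows $\langle D\rangle\to\langle W^f\rangle$. Let $i\colon RE\to\langle D\rangle$ be its inverter.

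The category $\mathcal K(X,RE)$ is equivalent to the full subcategory of arrows $x\colon X\to\langle D\rangle$ for which $x^*$ inverts $W$. In particular, $\mathrm{Sh}(i)$ factors as $m\varepsilon_E$. By Proposition 4.2, $\varepsilon_E$ induces equivalences
$$\mathcal K(X,RE)\simeq\mathcal{T}\!\mathit{opos}(\mathrm{Sh}(X),E).\tag{4.1}$$
This gives the biadjoint and (1). Since $O$ is injective, $i^*\cong\varepsilon_E^*m^*$ is essentially surjective, which gives (2).

For (3), use (I) to present $X$ as the inverter of a 2-cell $\alpha$ between arrows $\langle D\rangle\to Z$, with $D$ finitely cocomplete. The object $Z$ in turn embeds in some $\langle D'\rangle$ with $D'$ finitely cocomplete, and $\langle D'\rangle$ is a retract of some $\langle C^f\rangle$. Postcomposition with the resulting arrow $k\colon Z\to\langle C^f\rangle$ reflects invertibility of 2-cells.

By Theorem 3.8, $\alpha x$ is therefore invertible exactly when $x^*$ inverts the set $W=\{s_ck\alpha\mid c\in C\}$. Hence $X\simeq R([D,\mathbf{Set}]_W)$. ∎

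### 4.2. Density and the Baire condition

**Lemma 4.4.**

1. An object $Y$ is non-empty if and only if $\mathrm{Sh}(Y)$ is non-degenerate.
2. The open subobjects $X_U$ of $X$ correspond to the subterminal objects $U$ of $\mathrm{Sh}(X)$. An arrow $y\colon Y\to X$ factors through $X_U$ if and only if $y^*U\cong\top$.
3. Let $Q$ be a poset and $X=\langle Q^{\mathrm{op}}\rangle$, so that the subterminal objects of $\mathrm{Sh}(X)$ are the down-sets of $Q$. Then $X_U$ is non-empty if and only if $U\ne\varnothing$. It is dense if and only if every element of $Q$ lies above an element of $U$.

*Proof.* (1) If $Y$ is initial, then $\mathcal K(Y,O)$ is trivial. Conversely, the degenerate topos is initial in $\mathcal{T}\!\mathit{opos}$. So if $\mathrm{Sh}(Y)$ is degenerate, then $Y$ is initial by (4.1) and Theorem 4.3(3).

(2) Apply Proposition 4.2 to $D=\mathbf 2$. The topos $[\mathbf 2,\mathbf{Set}]$ classifies subterminal objects, and $\iota(1)$ corresponds to $\top$.

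(3) If $q\in U$, then $\iota(q)$ factors through $X_U$. This gives a geometric morphism $\mathbf{Set}\to\mathrm{Sh}(X_U)$, so $X_U$ is non-empty. If $U=\varnothing$, then $0\cong\top$ in $\mathrm{Sh}(X_U)$. The assertion about density follows, since $X_U\times_XX_V\simeq X_{U\cap V}$ by (2). ∎

**Proposition 4.5.** Suppose (B). Then $\varepsilon_E$ is an equivalence for every localic topos $E$.

*Proof.* Let $L$ be the frame of subterminal objects of $E$, and write $\varepsilon=\varepsilon_E$. The functor $\varepsilon^*$ is cocontinuous and essentially surjective, so $\mathrm{Sh}(RE)$ is generated by subterminal objects. As $\varepsilon^*$ also preserves images, every subterminal object of $\mathrm{Sh}(RE)$ comes from $L$. Thus $\varepsilon$ is a morphism of localic toposes whose frame homomorphism is surjective. It remains to show that $\varepsilon^*u\not\cong\varepsilon^*v$ whenever $u<v$ in $L$.

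Consider the poset
$$Q=\{q\in L\mid q\le v,\ q\not\le u\},$$
which contains $v$. By (B) and Lemma 4.4, there are a non-empty $Y$ and an arrow $y\colon Y\to\langle Q^{\mathrm{op}}\rangle$ such that $y^*$ sends every dense down-set of $Q$ to $\top$. For $a\in L$, put
$$Q_a=\{q\in Q\mid q\le a\},\qquad\varphi(a)=y^*Q_a.$$
The map $\varphi$, from $L$ to the subterminal objects of $\mathrm{Sh}(Y)$, preserves finite meets.

It also preserves joins. For $a=\bigvee_ka_k$, consider the down-set
$$U=\{q\in Q\mid q\wedge a\le u\}\cup\bigcup_kQ_{a_k}.$$
If $q\in Q$ and $q\wedge a\not\le u$, then $q\wedge a_k\not\le u$ for some $k$ by distributivity, and $q\wedge a_k\in U$. So $U$ is dense. Since $Q_a\cap U=\bigcup_kQ_{a_k}$, we get
$$\varphi(a)=y^*(Q_a\cap U)=\bigvee_k\varphi(a_k).$$

Thus $\varphi$ defines a geometric morphism $\mathrm{Sh}(Y)\to E$, which factors through $\varepsilon$ by (4.1). We have $\varphi(u)=0$ and $\varphi(v)=\top$. These differ because $Y$ is non-empty. Hence $\varepsilon^*u\not\cong\varepsilon^*v$. ∎

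**Proposition 4.6.** Suppose (B). Then $\varepsilon_E$ is an equivalence for every topos $E$.

*Proof.* Put $G=\mathrm{Sh}\circ R$. By Fact 2.1(5), there is a colimit cocone $\lambda\colon\Lambda\Rightarrow E$ on a diagram $\Lambda$ of localic toposes. By Proposition 4.5, the pseudonatural transformation $\varepsilon\Lambda\colon G\Lambda\Rightarrow\Lambda$ is an equivalence. The cocone $G\lambda\circ(\varepsilon\Lambda)^{-1}$ therefore induces a geometric morphism $\sigma\colon E\to GE$ with $\varepsilon_E\sigma\cong\mathrm{id}$.

Thus $\sigma^*\varepsilon_E^*\cong\mathrm{id}$. Since $\varepsilon_E^*$ is essentially surjective, $\sigma^*$ is full and essentially surjective, and
$$A\cong\varepsilon_E^*\sigma^*A\qquad\text{for every }A\in GE.\tag{4.2}$$
No naturality is claimed in (4.2).

Factor $\sigma$ as a surjection $e$ followed by an inclusion $m$. The functor $e^*$ is faithful. It is full and essentially surjective, because $\sigma^*\cong e^*m^*$ is so and $m^*$ is essentially surjective. Hence $e$ is an equivalence and $\sigma$ is an inclusion.

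For $A\in GE$, the objects $A$ and $\sigma_*\sigma^*A$ now have isomorphic images under $\sigma^*$. By (4.2), they are isomorphic. So the fully faithful functor $\sigma_*$ is essentially surjective. Therefore $\sigma$ is an equivalence, and so is $\varepsilon_E$. ∎

### 4.3. Characterization theorems

**Theorem 4.7.** The following are equivalent for a 2-category $\mathcal K$:

(i) $\mathcal K$ is biequivalent to the 2-category of Grothendieck toposes.

(ii) $\mathcal K$ satisfies (L), (E), (F), (A), (I), and (B).

In this case, $X\mapsto\mathcal K(X,\langle\mathbf{Fin}\rangle)$ is such a biequivalence.

*Proof.* [(i)⟹(ii)] The conditions are invariant under biequivalence, so Proposition 3.5 applies.

[(ii)⟹(i)] By Proposition 4.6, every topos $E$ is equivalent to $\mathrm{Sh}(RE)$. Consider
$$\mathcal K(X,RE)\xrightarrow{\ \mathrm{Sh}\ }\mathcal{T}\!\mathit{opos}(\mathrm{Sh}(X),\mathrm{Sh}(RE))\xrightarrow{\ \varepsilon_E\circ-\ }\mathcal{T}\!\mathit{opos}(\mathrm{Sh}(X),E).\tag{4.3}$$
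The composite is an equivalence by (4.1), and the second functor is one by Proposition 4.6. Hence so is the first. By Theorem 4.3(3), $\mathrm{Sh}$ is locally an equivalence. ∎

**Theorem 4.8.** The following are equivalent for an equipment $\mathbb L$:

(i) $\mathbb L$ is equivalent to $\mathbb{T}\mathrm{opos}$.

(ii) $\mathcal T\mathbb L$ satisfies the six conditions, every loose arrow has a strong cograph, and $\langle\mathbf{Fin}\rangle$ is complete.

*Proof.* [(i)⟹(ii)] This follows from Propositions 2.5 and 3.5.

[(ii)⟹(i)] By Theorem 4.7, $\mathrm{Sh}\colon\mathcal T\mathbb L\to\mathcal{T}\!\mathit{opos}$ is a biequivalence. For $p\colon X\nrightarrow Y$, define $\widehat p\colon\mathrm{Sh}(Y)\to\mathrm{Sh}(X)$ by $\widehat p(b)=\{p,b\}$. Thus
$$\mathrm{Sh}(X)(a,\widehat p\,b)\cong\mathrm{Cell}(p;a,b).\tag{4.4}$$
A globular cell $\theta\colon p\to q$ induces a natural transformation $\widehat\theta\colon\widehat q\to\widehat p$. The universal property of weighted limits gives coherent isomorphisms
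$$\widehat{p\odot p'}\cong\widehat p\;\widehat{p'},\qquad\widehat{V(f,1)}\cong f^*.$$
So $p\mapsto\widehat p$ is pseudofunctorial. It preserves the adjunction between $V(g,1)$ and $V(1,g)$, and therefore
$$\widehat{V(f,g)}\cong f^*g_*.\tag{4.5}$$

Every $p$ is of the form $Z(i,j)$, by its strong cograph. So $\widehat p$ is accessible and left exact, and we have a pseudofunctor into the loose bicategory of $\mathbb{T}\mathrm{opos}$. Conversely, by Proposition 2.5, every accessible left exact functor $\mathrm{Sh}(Y)\to\mathrm{Sh}(X)$ is of the form $f^*g_*$ for a cospan of geometric morphisms. This cospan lifts to $\mathcal T\mathbb L$. By (4.5), our pseudofunctor is locally essentially surjective.

We next show that it is locally fully faithful. A cell $\alpha\in\mathrm{Cell}(p;f,g)$, with $f$ and $g$ landing in $V$, determines a transformation $\widehat\alpha\colon f^*\to\widehat pg^*$. Its component at $c\in\mathrm{Sh}(V)$ corresponds under (4.4) to the whiskered cell $c\alpha$. This defines functors
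$$\mathbf{Cone}(p,V)\to\mathbf{Cone}(\widehat p,\mathrm{Sh}(V)),\tag{4.6}$$
compatible with composition with tight arrows.

If $Z$ is the cograph of $p$, then (4.4) gives
$$\mathrm{Sh}(Z)\simeq\mathbf{Cone}(p,O)\cong\mathrm{Gl}(\widehat p).$$
So (4.6) sends the cograph of $p$ to the cograph of $\widehat p$. Since $\mathrm{Sh}$ is locally an equivalence, (4.6) is an equivalence for every $V$.

It follows that, for fixed $f$ and $g$, the map $\alpha\mapsto\widehat\alpha$ is a bijection
$$\mathrm{Cell}(p;f,g)\cong\mathrm{Nat}(f^*,\widehat pg^*).\tag{4.7}$$
Indeed, if $\widehat\alpha=\widehat{\alpha'}$, then the identity morphism lifts to a morphism $(f,g,\alpha)\to(f,g,\alpha')$. Its components are identities by local faithfulness of $\mathrm{Sh}$, so $\alpha=\alpha'$. For surjectivity, lift a given transformation to a cocone $(f',g',\alpha')$ up to isomorphism, and transport $\alpha'$ along the resulting isomorphisms $f'\cong f$ and $g'\cong g$.

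Now let $(f,g,\xi)$ be the strong cograph of $q\colon X\nrightarrow Y$. Composition with $\xi$ identifies globular cells $p\to q$ with $\mathrm{Cell}(p;f,g)$. The cograph of $\widehat q$ is also strong, so composition with $\widehat\xi$ identifies $\mathrm{Nat}(\widehat q,\widehat p)$ with $\mathrm{Nat}(f^*,\widehat pg^*)$. Under these identifications, (4.7) is the map $\theta\mapsto\widehat\theta$, which is therefore bijective.

We thus have a biequivalence of loose bicategories, and it preserves companions. If $\widehat p$ is an inverse image functor, then $\widehat p\cong\widehat{Y(f,1)}$ for some tight $f$, and hence $p\cong Y(f,1)$. So it also reflects companions. ∎

### 4.4. Omitting the Baire condition

We finally consider the following Kan injectivity condition.

- **(I⁺)** For every embedding $i$, the functor $\mathcal K(i,O)$ has a fully faithful right adjoint.

Call a class of toposes *saturated* if it contains $\mathbf{Set}$ and contains the codomain of every small jointly surjective family of geometric morphisms whose domains it contains.

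**Theorem 4.9.** The following are equivalent for a 2-category $\mathcal K$:

(i) $\mathcal K$ is biequivalent to the full sub-2-category of $\mathcal{T}\!\mathit{opos}$ on a saturated class.

(ii) $\mathcal K$ satisfies (L), (E), (F), (A), (I), and (I⁺).

*Proof.* [(i)⟹(ii)] A saturated class contains every presheaf topos, since the evaluation points are jointly surjective. For a topos $E$, the join of those subtoposes that belong to the class again belongs to it. Every geometric morphism from a member of the class to $E$ factors through its image, and hence through this join. So the class is coreflective, and the counits are inclusions.

It therefore has finite limits, and its embeddings are inclusions. Conversely, an inclusion between members is the inverter of a 2-cell into a presheaf topos, so it is an embedding in the class. The remaining assertions follow from Proposition 3.5.

[(ii)⟹(i)] By (I⁺) and Theorem 4.3(1), every $\varepsilon_E$ is an inclusion. So the second functor in (4.3) is fully faithful. As the composite is an equivalence, both functors are equivalences. Thus $\mathrm{Sh}$ is locally an equivalence.

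Its essential image contains $\mathbf{Set}$ by Lemma 4.1. A jointly surjective family $\mathrm{Sh}(X_k)\to E$ factors through $\varepsilon_E$ by (4.1). Then $\varepsilon_E$ is both a surjection and an inclusion, so $E$ lies in the essential image. ∎

**Corollary 4.10.** The following are equivalent for a 2-category $\mathcal K$:

(i) $\mathcal K$ is biequivalent to the 2-category of toposes with enough points.

(ii) $\mathcal K$ satisfies (L), (E), (F), (A), (I), and (I⁺), and a 2-cell between arrows out of $X$ is invertible whenever it is invertible at every arrow $1\to X$.

*Proof.* Since subtoposes form a small lattice, a topos with enough points has a small jointly surjective family of points. So these toposes form the smallest saturated class. The last condition of (ii) holds in a saturated class exactly when all its members have enough points, as one sees by applying it to 2-cells into $O$. Now apply Theorem 4.9. ∎

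**Remark 4.11.** There are non-degenerate toposes without points. Hence the toposes with enough points satisfy the first five conditions but not (B), and (B) cannot be removed from Theorem 4.7.
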